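\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The optimal number of clustered helical vortices]{Clustered helical vortices: the optimal number of bubbles and the admissible cluster points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
\[
-\e^2\dv(K(x)\nabla u)=(u-q|\ln\e|)^p_+\ \text{ in }\Omega\subset\R^2,\qquad u=0\ \text{ on }\partial\Omega,
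\]
for every $p\ge0$, vortex patches included. Let $x_0$ be a strict local maximum point of $q^2\sqrt{\det K}$, or an isolated critical point of negative index. We prove that there are solutions whose vortex set has exactly $m_\e$ components and collapses to $x_0$ if and only if $m_\e=o(|\ln\e|)$. The necessity follows from a classification of all solutions collapsing to an interior point, with no assumption on their circulation or energy. When $q^2\sqrt{\det K}$ is a Morse function, this determines where clusters form and how many bubbles they can contain. The same question is settled for the corresponding rotating helical Euler flows in an infinite cylinder.
\end{abstract}

\maketitle

\section{Introduction and main results}

An ideal incompressible fluid in the cylinder $B_{R^*}(0)\times\R$ obeys the Euler equations
\begin{equation}\label{euler}
\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v=-\nabla P,\qquad \nabla\cdot\mathbf v=0,
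\end{equation}
with $\mathbf v$ tangent to the wall. Suppose that the flow is invariant under the screw motions generated by $\zeta=(x_2,-x_1,k)^t$, where $k>0$, and that $\mathbf v\cdot\zeta=0$. Then the vorticity is $k^{-1}\omega\zeta$ for a scalar $\omega$, and \eqref{euler} reduces (see \cite{ET}) to the planar system
\begin{equation}\label{planar}
\partial_t\omega+\nabla^\perp\varphi\cdot\nabla\omega=0,\qquad \omega=-\dv(K_H\nabla\varphi),\qquad \varphi|_{\partial B_{R^*}(0)}=0,
\end{equation}
where
\[
K_H(x)=\frac1{k^2+|x|^2}\begin{pmatrix}k^2+x_2^2&-x_1x_2\\-x_1x_2&k^2+x_1^2\end{pmatrix}.
\]
A stream function rotating rigidly with angular velocity $\alpha|\ln\e|$ solves \eqref{planar} whenever its profile $u$ satisfies
\begin{equation}\label{main}
\begin{cases}
-\e^2\dv(K(x)\nabla u)=(u-q|\ln\e|)^p_+,&x\in\Omega,\\
u=0,&x\in\partial\Omega,
\end{cases}
\end{equation}
with the data
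\begin{equation}\label{data}
\Omega=B_{R^*}(0),\qquad K=K_H,\qquad q=\tfrac\alpha2|x|^2+\beta .
\end{equation}

We treat \eqref{main} in general. Throughout, $\Omega\subset\R^2$ is a smooth bounded domain, $K\in C^\infty(\overline\Omega)$ is symmetric and uniformly positive definite, and $q\in C^\infty(\overline\Omega)$ is positive on $\overline\Omega$. We allow every $p\ge0$, with $t^0_+$ the indicator function of $\{t>0\}$. Solutions are taken in $H^1_0(\Omega)$, and hence belong to $W^{2,r}(\Omega)$ for all $r<\infty$. Set
\[
W=q^2\sqrt{\det K},\qquad A_\e=\{u_\e>q|\ln\e|\}.
\]
We call $A_\e$ the \emph{vortex set} of a solution $u_\e$. Its connected components are denoted by $A_{\e,i}$, and their circulations by
\[
\kappa_{\e,i}=\frac1{\e^2}\int_{A_{\e,i}}(u_\e-q|\ln\e|)^p_+\,dx .
\]
We say that $A_\e$ \emph{collapses to} $x_0$ if $\varnothing\ne A_\e\subseteq B_{\varrho_\e}(x_0)$ with $\varrho_\e\to0$ as $\e\to0$.

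Helical vortices concentrating near distinct helices were constructed in \cite{DDMW,CW1}. Cao and Wan then showed that several bubbles can collapse to the same point.

\begin{theoremA}[{\cite[Theorem 1.1]{CW2}}]
Let $p>1$, let $x_0\in\Omega$ be a strict local maximum point of $W$, and fix an integer $m\ge1$. For $\e\le\e_0(m)$, problem \eqref{main} has a solution whose vortex set collapses to $x_0$ and consists of $m$ pieces. Each piece lies between two concentric balls with radii of order $\e$, the centres are at least $|\ln\e|^{-m^2-1}$ apart, and the total circulation tends to $2\pi m\,q\sqrt{\det K}(x_0)$.
\end{theoremA}

A forerunner of this result, for an exponential nonlinearity, is \cite{WYZ}. In \cite{CW3}, again for $p>1$ and fixed $m$, a cluster of size $|\ln\e|^{-1/2}$ is obtained at a critical point of $W$, provided that a limiting function of $m$ points has a strict local extremum. In $\R^3$, clustered and nearly parallel helices were constructed by Guerra and Musso \cite{GM1,GM2}, and clusters with compactly supported cross-sections by Averkiou, Musso and Yu \cite{AMY}; see \cite{ALW} for vortex rings. In all these works the number of bubbles is fixed before $\e\to0$, and the vorticity profile is an exponential or a superlinear power. The case of vortex patches is raised as a question in \cite{CW2}.

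Theorem A leads to two questions. How many bubbles can collapse to one point, and at which points can this happen? Our main result is the following. The \emph{index} of an isolated critical point $x_0$ is the Brouwer degree of $\nabla W$ on a small ball around $x_0$.

\begin{theorem}\label{thm1}
Let $p\ge0$. Suppose that $x_0\in\Omega$ is either a strict local maximum point of $W$ or an isolated critical point of $W$ of negative index. Let $m_\e$ be positive integers. Then \eqref{main} has, for all small $\e$, a solution whose vortex set has exactly $m_\e$ components and collapses to $x_0$, if and only if
\[
m_\e=o(|\ln\e|)\qquad\text{as }\e\to0 .
\]
\end{theorem}

The sufficiency follows from an existence theorem that is uniform in the number of bubbles. It does not require the critical points to be isolated.

\begin{theorem}\label{thm2}
Let $p\ge0$, and let $\cO\Subset\Omega$ be an open set satisfying one of the following conditions:
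\begin{enumerate}
\item[(a)] $\max_{\partial\cO}W<\max_{\overline\cO}W$;
\item[(b)] $\nabla W\ne0$ on $\partial\cO$ and $\deg(\nabla W,\cO,0)<0$.
\end{enumerate}
There are positive constants $\tau,\e_0,R_1,R_2,c,C$ such that, for every $\e\in(0,\e_0]$ and every integer $1\le m\le\tau|\ln\e|$, problem \eqref{main} has a solution whose vortex set has exactly $m$ components. Moreover, there are $z_1,\dots,z_m\in\cO$ such that
\begin{enumerate}
\item $B_{R_1\e}(z_i)\subseteq A_{\e,i}\subseteq B_{R_2\e}(z_i)$;
\item $|\nabla W(z_i)|\le C\sqrt{m/|\ln\e|}$, and $|z_i-z_j|\ge c\,m^{-3/2}|\ln\e|^{-1/2}$ for $i\ne j$;
\item $|\kappa_{\e,i}-2\pi q\sqrt{\det K}(z_i)|\le C\sqrt{m/|\ln\e|}$.
\end{enumerate}
\end{theorem}

The necessity follows from a classification in which collapse is the only hypothesis.

\begin{theorem}\label{thm3}
Let $p\ge0$ and $x_0\in\Omega$. Along a sequence $\e\to0$, let $u_\e$ be solutions of \eqref{main} with $\varnothing\ne A_\e\subseteq B_{\varrho_\e}(x_0)$ and $\varrho_\e\to0$. Then $\nabla W(x_0)=0$, and the following hold for small $\e$, with positive constants independent of $\e$.
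\begin{enumerate}
\item $A_\e$ has a finite number $m_\e$ of components, at mutual distances at least $c/(m_\e|\ln\e|)$. Each lies between two concentric balls of radii $R_1\e$ and $R_2\e$, and $\kappa_{\e,i}\to2\pi q\sqrt{\det K}(x_0)$ uniformly in $i$.
\item $m_\e\le\max\{1,\,C\varrho_\e^2|\ln\e|\}$.
\item If some smooth vector field $X$ satisfies $X(x_0)=0$, $DX(x_0)=Id$ and $X\cdot\nabla W\ge0$ near $x_0$, then $m_\e=1$.
\end{enumerate}
\end{theorem}

For Morse functions both questions now have a complete answer.

\begin{corollary}\label{cor}
Let $p\ge0$, and suppose that the critical points of $W$ in $\Omega$ are non-degenerate. Let $x_0\in\Omega$ and $m_\e\ge2$. Solutions whose vortex set has exactly $m_\e$ components and collapses to $x_0$ exist if and only if $x_0$ is a local maximum point or a saddle point of $W$, and $m_\e=o(|\ln\e|)$.
\end{corollary}

\begin{remark}
At a non-degenerate maximum or saddle point, Theorem \ref{thm2} gives clusters of radius $O(\sqrt{m/|\ln\e|})$. By Theorem \ref{thm3}(2), this order is optimal for $m\ge2$.
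\end{remark}

\begin{remark}
An isolated critical point of a function of two variables is either a local extremum or has index at most $0$. So the isolated critical points outside the scope of Theorem \ref{thm1} are the local minima and the points of index $0$. The theorem extends to neither class, by Theorem \ref{thm3}(3) and Remark \ref{zero}. We do not decide which degenerate points in these two classes carry clusters, and we do not determine the best constant $\tau$.
\end{remark}

\begin{remark}
Clusters at saddle points of the potential are known for the nonlinear Schr\"odinger equation, with a fixed number of peaks \cite{DR}. For $K=Id$, constant $q$ and $p>1$, singular limits are classified in \cite{BJWW} under integral bounds. In Theorem \ref{thm3} the total circulation may be unbounded.
\end{remark}

Let us outline the proofs. Isothermal coordinates turn \eqref{main} into an equation whose principal part is the Laplacian. We then perform a finite-dimensional reduction, as in \cite{CW2}, but we prescribe the circulation and the centre of vorticity of each bubble. The energy is written in terms of the vorticity, as in the vorticity method \cite{Tu}. With these choices the Lagrange multipliers give the gradient of the reduced energy exactly, and the estimates are uniform in $m$.

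The reduced problem is a logarithmic gas in an external field. We test its equilibrium equations against suitable vector fields to obtain bounds valid for $m\le\tau|\ln\e|$. Case (a) is then solved by maximization, moving one point at a time as for Fekete points. Case (b) is solved by computing a degree. The same test fields, inserted in a Pohozaev identity, give the a priori estimates behind Theorem \ref{thm3}.

Finally we return to the Euler equations. Each solution of \eqref{main}--\eqref{data} generates a rotating helical flow, understood in the weak sense when $p\le1$. Each component of $A_\e$ generates one helical vortex tube.

\begin{theorem}\label{thm4}
Let $p\ge0$, $k,R^*>0$, and suppose that $\frac\alpha2|x|^2+\beta>0$ for $|x|\le R^*$. Consider the helical flows generated by \eqref{main}--\eqref{data}.
\begin{enumerate}
\item Let $x_0\in B_{R^*}(0)$ and $m_\e\ge2$. There are such flows with exactly $m_\e$ vortex tubes whose cross-sections collapse to $x_0$ if and only if
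\[
x_0=0,\qquad 2\alpha k^2<\beta,\qquad m_\e=o(|\ln\e|).
\]
\item If $2\alpha k^2<\beta$, there is $\tau>0$ such that for small $\e$ and every $1\le m\le\tau|\ln\e|$ there is such a flow with exactly $m$ tubes. The tubes have radius of order $\e$ and circulation $2\pi\beta+O(\sqrt{m/|\ln\e|})$, and lie within distance $O(\sqrt{m/|\ln\e|})$ of the axis.
\end{enumerate}
\end{theorem}

For $p=0$ these flows are clustered helical vortex patches.

Section 2 introduces the normal form and the approximate solutions. Sections 3 and 4 contain the linear and nonlinear parts of the reduction, and Section 5 studies the reduced energy. Theorems \ref{thm2} and \ref{thm3} are proved in Sections 6 and 7, and the remaining statements in Section 8.

\section{Normal form and approximate solutions}

We write $L=|\ln\e|$ and $\Gamma(x)=-\frac1{2\pi}\ln|x|$. Unless stated otherwise, constants are independent of $\e$ and $m$.

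Extend $K$ to a smooth positive-definite matrix on $\R^2$, equal to $Id$ outside a compact set. By the existence of isothermal coordinates (see \cite[Chapter 5]{AIM} and \cite{Sy}), there is an orientation-preserving smooth diffeomorphism $\Psi$ of $\R^2$ with
\[
D\Psi\,K\,D\Psi^t=\sqrt{\det K}\,(\det D\Psi)\,Id .
\]
Regard the following as functions on $\tO=\Psi(\Omega)$:
\[
\gamma=(\det K)^{1/4},\qquad v=\gamma u,\qquad Q=\gamma q=\sqrt W,\qquad b=\gamma^{-1-p}(\det D\Psi)^{-1}.
\]
In the new variables the Dirichlet form of \eqref{main} is $\int\gamma^2|\nabla u|^2$. Also $\dv(\gamma^2\nabla u)=\gamma(\Delta v-Vv)$ with $V=\Delta\gamma/\gamma$. Hence \eqref{main} is equivalent to
\begin{equation}\label{nf}
-\Delta v+Vv=\omega:=\e^{-2}b\,(v-LQ)^p_+\ \text{ in }\tO,\qquad v=0\ \text{ on }\partial\tO .
\end{equation}
The circulation of a component is the integral of $\gamma\omega$ over it. The map $\Psi$ is bi-Lipschitz on bounded sets. It preserves conditions (a) and (b) of Theorem \ref{thm2}, and the hypothesis of Theorem \ref{thm3}(3). Until the end of Section 7 we therefore work with \eqref{nf}, keeping the letters $x,x_0,\cO,A_\e$.

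The operator $-\Delta+V$ is conjugate to $-\dv(\gamma^2\nabla\,\cdot)$, so it has a positive symmetric Dirichlet Green's function $G$.

\begin{lemma}\label{green}
Write $2\pi G(x,y)=-\ln|x-y|+H(x,y)$. Then $H\in C^{1,1/2}_{loc}(\tO\times\tO)$. Moreover $H(\cdot,y)$ is bounded in $C^{1,1/2}$ up to $\partial\tO$, locally uniformly in $y\in\tO$.
\end{lemma}

\begin{proof}
The function $H(\cdot,y)$ solves $(-\Delta+V)H=V\ln|\cdot-y|$ with boundary values $\ln|\cdot-y|$. For a unit vector $e$ we have $\ln|x-e|-\ln|x|\in L^4(\R^2)$. By scaling, $y\mapsto\ln|\cdot-y|$ is $\frac12$-H\"older with values in $L^4(\tO)$. Thus $y\mapsto H(\cdot,y)$ is locally $\frac12$-H\"older with values in $W^{2,4}(\tO)\subset C^{1,1/2}$. In particular $\nabla_xH$ is locally $\frac12$-H\"older in $(x,y)$, and by symmetry so is $\nabla_yH$.
\end{proof}

For $p\ne1$, the Dirichlet problem for $-\Delta\phi=\phi^p$ in a disc has a unique positive solution, and this solution is radially decreasing. See \cite{GNN} for $p>1$ and \cite{BO} for $0<p<1$; the case $p=0$ is elementary. For $p=1$ we use the first eigenfunction instead. After normalization we obtain a constant $c_p>0$ and a radial function $U\in C^{1,1}(\R^2)$, with $U'(r)<0$ for $r>0$, such that
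\[
-\Delta U=g(U),\qquad g(t):=c_pt^p_+,\qquad U(y)=-\ln|y|\ \text{ for }|y|\ge1 .
\]
By the divergence theorem and the Pohozaev identity,
\begin{equation}\label{U}
U=\Gamma*g(U),\qquad \int g(U)=2\pi,\qquad \frac1{p+1}\int Ug(U)=\frac\pi2 .
\end{equation}

The next lemma is used only in Section 7. For $p>1$ it is contained in \cite[Proposition 2.2]{BJWW}. We prove it for all $p\ge0$ by the isoperimetric argument of Lions \cite{Li}.

\begin{lemma}\label{liouville}
Let $b_0>0$. Suppose that $w\in C^1(\R^2)$ is bounded above, $-\Delta w=b_0w^p_+$, and $0<\int w^p_+<\infty$. Then $w(y)=aU((y-y_0)/s)$ for some $y_0\in\R^2$ and $a,s>0$ with $s^2b_0a^{p-1}=c_p$.
\end{lemma}

\begin{proof}
Let $f=b_0w_+^p\in L^1\cap L^\infty$, let $2\pi a=\int f$, and put
\[
w_1(y)=\frac1{2\pi}\int\ln\frac{1+|y'|}{|y-y'|}f(y')\,dy' .
\]
As $|y|\to\infty$, the region $|y-y'|\le1$ contributes $o(\ln|y|)$. Elsewhere the logarithm is at most $\ln(2+|y|)$ in modulus. So $w_1(y)/\ln|y|\to-a$ by dominated convergence. The harmonic function $w-w_1$ is bounded above by $C\ln(2+|y|)$, and is therefore constant. It follows that $f$ has compact support and that $w-\Gamma*f$ is constant. Computing $\int f\,y\cdot\nabla w$ by symmetrization and by parts gives
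\[
\Big(\int f\Big)^2=\frac{8\pi b_0}{p+1}\int w_+^{p+1}.
\]
For $t\ge0$ let $J(t)=|\{w>t\}|$ and $I(t)=\int_{\{w>t\}}f$. For a.e.\ $t$ we have $I=-\frac d{dt}\int_{\{w>t\}}|\nabla w|^2$ and $I'=b_0t^pJ'$. The coarea formula and the Cauchy--Schwarz and isoperimetric inequalities give $-J'I\ge\mathrm{Per}(\{w>t\})^2\ge4\pi J$. Hence
\[
I(0)^2\ge-2\int_0^\infty II'\,dt\ge8\pi b_0\int_0^\infty t^pJ\,dt=\frac{8\pi b_0}{p+1}\int w_+^{p+1}.
\]
Equality holds throughout. So almost every nonempty set $\{w>t\}$, $t>0$, is a disc up to a null set, and the same holds for their increasing union $\{w>0\}$. By continuity and the strong maximum principle, $w$ is a positive solution of the Dirichlet problem in that disc. Uniqueness determines $w$ there, and the constancy of $w-\Gamma*f$ determines it outside.
\end{proof}

For a vector field $X$ we use the symmetrized kernel known from the weak vorticity formulation of the Euler equations \cite{Sc},
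\[
N_X(y,y')=\frac{(X(y)-X(y'))\cdot(y-y')}{|y-y'|^2}.
\]
Our main test field is the gradient of a convex function:
\[
X_{x,r}(y)=\nabla_y\sqrt{r^2+|y-x|^2},\qquad x\in\R^2,\quad r>0 .
\]
The eigenvalues of $DX_{x,r}$ are $r^2(r^2+|y-x|^2)^{-3/2}$ and $(r^2+|y-x|^2)^{-1/2}$. So $X=X_{x,r}$ satisfies
\begin{equation}\label{X}
\begin{gathered}
|X|\le1,\qquad 0\le\dv X(y)\le\frac2{\max\{r,|y-x|\}},\\
N_X\ge0\ \text{ everywhere},\qquad N_X\ge\frac1{3r}\ \text{ on }\overline{B_r(x)}\times\overline{B_r(x)} .
\end{gathered}
\end{equation}

Now fix $\cO\Subset\tO$, let $1\le m\le L$, and put $a_-=\frac12\inf Q$ and $a_+=2\sup Q$. The admissible class is
\[
\Lambda=\big\{\xi=(a_i,z_i)_{i=1}^m:\ a_-<a_i<a_+,\ z_i\in\cO,\ |z_i-z_j|>L^{-3}\text{ for }i\ne j\big\}.
\]
We write $\overline\Lambda$ for the compact set defined by the corresponding closed conditions. Given $\xi$, let
\[
s_i=\e\big(c_pa_i^{1-p}/b(z_i)\big)^{1/2},\qquad D_i=B_{2s_i}(z_i).
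\]
On $D_i$ we shall approximate $v-LQ$ by $a_iU((x-z_i)/s_i)$.

\section{The reduction}

Since $g$ need not be differentiable, we linearize it by means of measures. Let $B=\overline{B_2(0)}$, and let $\mathcal W$ be a small ball of $C^1(B)$ centred at $U$. Every $w\in\mathcal W$ satisfies
\[
w\ge c\ \text{ for }|y|\le\tfrac12,\qquad w\le-c\ \text{ for }|y|\ge\tfrac54,\qquad \partial_rw\le-c\ \text{ for }|y|\ge\tfrac12 .
\]
Define a measure on $B$ by
\[
\nu_w=g'(w)\,dy\quad(p>0),\qquad \nu_w=c_0|\nabla w|^{-1}\mathcal H^1|_{\{w=0\}}\quad(p=0),
\]
and let $\nu=\nu_U$. On $\{|y|\le\frac12\}$ the density of $\nu_w$ is bounded. On the rest of $B$ we can use $t=w(y)$ and the polar angle $\theta$ as coordinates, and then
\begin{equation}\label{polar}
d\nu_w=\frac{r}{|\partial_rw|}\,dg(t)\,d\theta .
\end{equation}
This formula shows that $\nu_w\rightharpoonup\nu$ as $w\to U$ in $C^1(B)$. It also shows that, for a fixed $C_0$, all the $\nu_w$ belong to
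\[
\mathcal M=\{\sigma\ge0\text{ on }B:\ \sigma(B_r(y))\le C_0r\text{ for all }y\text{ and }r\}.
\]
For $w,\tilde w\in\mathcal W$ we have, as measures,
\begin{equation}\label{mv}
g(w)-g(\tilde w)=(w-\tilde w)\int_0^1\nu_{\tilde w+t(w-\tilde w)}\,dt .
\end{equation}
For $p>0$ this is the fundamental theorem of calculus. For $p=0$ it follows by mollifying $g$ and passing to the limit in \eqref{polar}. In particular,
\begin{equation}\label{L1}
\|g(w)-g(\tilde w)\|_{L^1}\le C\|w-\tilde w\|_{L^\infty}.
\end{equation}

Identify $\R^3$ with the affine functions $\ell(y)=\lambda+\mu\cdot y$, and let $Y=C^{0,1/2}(B)\times\R^3$. For $\sigma\in\mathcal M$ define
\[
\cA_\sigma(\phi,\ell)=\Big(\phi-\Gamma*(\phi\sigma)-\ell,\ \int(1,y)\,\phi\,d\sigma\Big).
\]

\begin{lemma}\label{cont}
The operator $\cA_\sigma$ is a compact perturbation of the identity of $Y$. If $\sigma_n\rightharpoonup\sigma$ in $\mathcal M$, then $\cA_{\sigma_n}\to\cA_\sigma$ in operator norm.
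\end{lemma}

\begin{proof}
We have $|\ln t-\ln t'|\le C|t-t'|^{3/4}(t^{-3/4}+t'^{-3/4})$, and $\int|y-y'|^{-3/4}d\sigma(y')\le C$ for $\sigma\in\mathcal M$. Therefore
\begin{equation}\label{holder}
\|\Gamma*(\phi\sigma)\|_{C^{0,3/4}(B)}\le C\|\phi\|_{L^\infty},
\end{equation}
which gives the compactness. Now let $\phi_n$ be bounded in $C^{0,1/2}(B)$. A subsequence converges uniformly, and along it $\phi_n(\sigma_n-\sigma)\rightharpoonup0$. The potentials of these measures tend to zero as distributions, and hence in $C^{0,1/2}(B)$ by \eqref{holder}. This proves the second assertion.
\end{proof}

The next lemma is a form of the non-degeneracy of $U$, which for $p>1$ goes back to Dancer and Yan \cite{DY}.

\begin{lemma}\label{inv}
$\cA_\nu$ is an isomorphism of $Y$.
\end{lemma}

\begin{proof}
It suffices to prove injectivity. Suppose that
\[
\phi=\Gamma*(\phi\nu)+\lambda+\mu\cdot y,\qquad \int\phi\,d\nu=0,\qquad\int y\phi\,d\nu=0,
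\]
and extend $\phi$ to $\R^2$ by the first formula. Since $\partial_jg(U)=\partial_jU\,\nu$, we have $\partial_jU=\Gamma*(\partial_jU\,\nu)$. Integrating the equation for $\phi$ against $\partial_jU\,d\nu$ gives
\[
0=\int(\lambda+\mu\cdot y)\,\partial_jU\,d\nu=-2\pi\mu_j .
\]
Thus $\mu=0$.

Write $d\nu=d\bar\nu(r)\,d\theta$, and let $\phi_n(r)$ be a sine or cosine coefficient of $\phi$ of order $n\ge1$. With $T(r,r')=\min\{r/r',r'/r\}$, the Fourier expansion of $\Gamma$ gives
\[
\phi_n(r)=\frac1{2n}\int T(r,r')^n\phi_n(r')\,d\bar\nu(r'),\qquad |U'(r)|=\frac12\int T(r,r')|U'(r')|\,d\bar\nu(r').
\]
Take absolute values in the first identity and integrate against $|U'|\,d\bar\nu$. This yields
\[
\int|\phi_n||U'|\,d\bar\nu\le\frac1n\int|\phi_n||U'|\,d\bar\nu .
\]
Hence $\phi_n=0$ for $n\ge2$. For $n=1$, equality forces $\phi_1$ to have one sign $\bar\nu$-a.e., and then $\int r\phi_1\,d\bar\nu=0$ gives $\phi_1=0$.

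So $\phi$ is radial. It equals $\lambda$ for $r\ge1$ and solves the Volterra equation
\[
\phi(r)=\phi(0)-\int_{[0,r)}\ln(r/r')\,\phi(r')\,d\bar\nu(r').
\]
By Gronwall's lemma, a solution of this equation is determined by its value at $0$. Since $U\nu=pg(U)$, the function $\psi=2U+(p-1)rU'$ satisfies $-\Delta\psi=\psi\nu$, and so it is a solution. But $\psi(0)>0$ and $\psi$ is unbounded. Therefore $\phi=0$ and $\lambda=0$.
\end{proof}

\section{Solvability of a nonlinear equation}

Given $\xi$ and $w_1,\dots,w_m\in\mathcal W$, put $h(x)=a_iw_i((x-z_i)/s_i)$ on $D_i$. Let $\omega=\e^{-2}bh_+^p$ on $\bigcup_iD_i$ and $\omega=0$ elsewhere, and let $v=\int G(\cdot,y)\omega(y)\,dy$.

\begin{proposition}\label{red}
Let $\e$ be small and $1\le m\le L$. For $\xi$ in a neighbourhood of $\overline\Lambda$ there are $w_i\in\mathcal W$ and affine functions $\ell_i(y)=\lambda_i+\mu_i\cdot y$ such that, for every $i$,
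\begin{gather}
h=v-LQ+a_i\ell_i\Big(\frac{x-z_i}{s_i}\Big)\quad\text{in }D_i,\label{proj}\\
\int_{D_i}\omega=2\pi a_i,\qquad\int_{D_i}(x-z_i)\,\omega=0 .\label{constr}
\end{gather}
Moreover $\|w_i-U\|_{C^1(B)}\to0$ as $\e\to0$, uniformly in $m$, $i$ and $\xi$. For fixed $\e$, the map $\xi\mapsto(w_i,\ell_i)\in Y$ is locally Lipschitz.
\end{proposition}

\begin{proof}
Let $b_i(y)=b(z_i+s_iy)/b(z_i)$ and $\rho_i=b_ig(w_i)$, so that $\omega(z_i+s_iy)=a_is_i^{-2}\rho_i(y)$. Equation \eqref{proj} reads $w_i=\Gamma*\rho_i+E_i+\ell_i$, where
\begin{align*}
E_i(y)&=\sum_j\frac{a_j}{a_i}\int_BG_{ij}(y,y')\rho_j(y')\,dy'-\frac L{a_i}Q(z_i+s_iy),\\
G_{ij}(y,y')&=G(z_i+s_iy,z_j+s_jy')-\delta_{ij}\Gamma(y-y').
\end{align*}
By Lemma \ref{green} and the separation of the points,
\begin{equation}\label{Gij}
\|G_{ij}(\cdot,y')-G_{ij}(0,y')\|_{C^{1,1/2}(B)}\le C\e L^3 .
\end{equation}
Take $\phi_i=w_i-U$ and $\hat\ell_i=\ell_i+E_i(0)$ as unknowns. By \eqref{U}, the system \eqref{proj}--\eqref{constr} becomes $\mathcal N(\phi_i,\hat\ell_i)=\mathcal R_i$, where
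\begin{align*}
\mathcal N(\phi,\ell)&=\Big(\phi-\Gamma*\big(g(U+\phi)-g(U)\big)-\ell,\ \int(1,y)\big(g(U+\phi)-g(U)\big)\Big),\\
\mathcal R_i&=\Big(\Gamma*\big((b_i-1)g(w_i)\big)+E_i-E_i(0),\ -\int(1,y)(b_i-1)g(w_i)\Big).
\end{align*}
We solve it in $\mathcal B^m\subset Y^m$, equipped with the maximum norm, where
\[
\mathcal B=\{(\phi,\ell):\ \|(\phi,\ell)\|_Y\le\e^{1/2},\ \|\phi\|_{C^{1,1/2}(B)}\le1\}.
\]
The set $\mathcal B$ is convex and closed in $Y$. By interpolation, $\|\phi\|_{C^1}=o(1)$ on $\mathcal B$.

Convolution with $\Gamma$ maps $L^4(B)$ to $C^{1,1/2}(B)$. Since $b_i-1=O(\e)$ and $m\le L$, estimate \eqref{Gij} gives $\mathcal R_i=O(\e L^4)$ in $C^{1,1/2}(B)\times\R^3$. By \eqref{mv}, \eqref{L1}, \eqref{holder} and \eqref{Gij}, the map $\mathcal R_i:\mathcal B^m\to Y$ has Lipschitz constant $O(\e L^4)$.

Mollifications of $\nu$ belong to $\mathcal M$. By Lemmas \ref{cont} and \ref{inv} we can fix one of them, $\nu_*$, such that $\cA_*=\cA_{\nu_*}$ is invertible and $\|\cA_*^{-1}(\cA_*-\cA_\nu)\|\le\frac14$. Define $\mathcal T=(\mathcal T_i)_i$ by
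\[
\mathcal T_i=(\phi_i,\hat\ell_i)-\cA_*^{-1}\big(\mathcal N(\phi_i,\hat\ell_i)-\mathcal R_i\big).
\]
By \eqref{mv}, for two points of $\mathcal B$,
\[
\mathcal N(\phi,\ell)-\mathcal N(\tilde\phi,\tilde\ell)=\cA_\sigma(\phi-\tilde\phi,\ell-\tilde\ell),
\]
where $\sigma$ is an average of measures $\nu_w$ with $\|w-U\|_{C^1}=o(1)$. Lemma \ref{cont} gives $\|\cA_\sigma-\cA_\nu\|=o(1)$. So $\mathcal T$ has Lipschitz constant at most $\frac12$ for small $\e$. Since $\mathcal N(0,0)=0$, we get $\|\mathcal T_i\|_Y\le\frac12\e^{1/2}+C\e L^4\le\e^{1/2}$.

It remains to check the second condition defining $\mathcal B$. If $\mathcal T_i=(\phi',\ell')$, then
\[
\phi'=\Gamma*\big((\phi'-\phi_i)\nu_*+g(w_i)-g(U)\big)+\ell'+(\mathcal R_i)_1 ,
\]
where $(\mathcal R_i)_1$ is the first component of $\mathcal R_i$. As $\nu_*$ has a bounded density, the function convolved with $\Gamma$ is $o(1)$ in $L^4$. Hence $\|\phi'\|_{C^{1,1/2}}=o(1)$.

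Thus $\mathcal T$ is a contraction of $\mathcal B^m$ and has a unique fixed point. By Lemma \ref{green}, $\mathcal R_i\in Y$ and $E_i(0)$ are locally Lipschitz in $\xi$, uniformly on $\mathcal B^m$. So the same is true of the fixed point and of $\ell_i$.
\end{proof}

\section{Finite-dimensional energy expansion}

With $h,\omega,v$ given by Proposition \ref{red}, define
\[
\cK(\xi)=\frac1{2\pi}\int\Big(LQ-\frac v2+\frac p{p+1}h\Big)\omega,\qquad
f_i=\sum_{j\ne i}a_j\frac{z_i-z_j}{|z_i-z_j|^2}.
\]

\begin{proposition}\label{energy}
The function $\cK$ is $C^1$ near $\overline\Lambda$, and
\begin{equation}\label{grad}
\partial_{a_i}\cK=a_i\lambda_i,\qquad\nabla_{z_i}\cK=a_i^2\mu_i/s_i .
\end{equation}
Uniformly for $1\le m\le L$ and $\xi\in\overline\Lambda$,
\begin{align}
\cK&=\frac L2\sum_i\Big(Q(z_i)^2-(a_i-Q(z_i))^2\Big)-\pi\sum_{i\ne j}a_ia_jG(z_i,z_j)+O(m),\label{E0}\\
\partial_{a_i}\cK&=L(Q(z_i)-a_i)-2\pi\sum_{j\ne i}a_jG(z_i,z_j)+O(1),\label{E1}\\
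a_i^{-1}\nabla_{z_i}\cK&=L\nabla Q(z_i)+f_i+O(m).\label{E2}
\end{align}
\end{proposition}

\begin{proof}
Fix $\e$, and use primes for the objects attached to a point $\xi'$ near $\xi$. Both $\omega$ and $\omega'$ are supported in $\bigcup_iB_{3s_i/2}(z_i)$, and on this set $|h'-h|\le\delta=O(|\xi'-\xi|)$. Since $|(h')_+^p-h_+^p|\le(h+\delta)^p_+-(h-\delta)^p_+$, estimate \eqref{L1} gives $\|\omega'-\omega\|_{L^1}=O(\delta)$. As $\omega'$ stays bounded, $v'\to v$ uniformly when $\xi'\to\xi$. The monotonicity of $t^p_+$ gives
\[
h(\omega'-\omega)\le\frac p{p+1}(h'\omega'-h\omega)\le h'(\omega'-\omega).
\]
Using the symmetry of $G$, and then \eqref{proj} and \eqref{constr}, we obtain
\begin{align*}
\cK(\xi')-\cK(\xi)&=\frac1{2\pi}\int(LQ-v+h)(\omega'-\omega)+o(|\xi'-\xi|)\\
&=\sum_i\Big(a_i\lambda_i(a_i'-a_i)+\frac{a_ia_i'}{s_i}\mu_i\cdot(z_i'-z_i)\Big)+o(|\xi'-\xi|).
\end{align*}
This proves \eqref{grad}. The right-hand sides of \eqref{grad} are continuous in $\xi$, so $\cK$ is $C^1$.

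On $D_i$ we have $h=O(1)$. By \eqref{constr} and Lemma \ref{green}, we also have there
\[
v=a_iL+2\pi\sum_{j\ne i}a_jG(z_i,z_j)+O(1).
\]
This gives \eqref{E0}. It gives \eqref{E1} as well, because $a_i\lambda_i=(LQ-v+h)(z_i)$.

Finally, differentiate \eqref{proj}, multiply by $\omega$ and integrate:
\[
2\pi a_i^2\mu_i/s_i=\int_{D_i}\omega\,(L\nabla Q-\nabla v+\nabla h).
\]
The first term is $2\pi a_iL\nabla Q(z_i)+O(\e L)$. After an integration by parts, the last term is $-\frac1{p+1}\int_{D_i}h\omega\,\nabla\ln b=O(1)$. In the middle term, $H$ contributes $O(m)$, and the logarithmic interaction of $D_i$ with itself vanishes by antisymmetry. The logarithmic interactions with the other discs contribute $2\pi a_if_i+O(m\e L^6)$. This proves \eqref{E2}.
\end{proof}

The next lemma is what allows $m$ to be of order $L$. Symmetrization shows that, for every vector field $X$,
\begin{equation}\label{sym}
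\sum_ia_if_i\cdot X(z_i)=\frac12\sum_{i\ne j}a_ia_jN_X(z_i,z_j).
\end{equation}

\begin{lemma}\label{gas}
Let $L\ge m$ be any real number, let $a_i\in[a_-,a_+]$, and let $z_1,\dots,z_m\in\overline\cO$ be distinct. In the following statements $c$ and $C$ depend on $C_1$, but not on $m$ or $L$.
\begin{enumerate}
\item Suppose that $\sum_ia_if_i\cdot X_{x,r}(z_i)\le C_1mL$ for all $x$ and $r$. Then
\begin{gather}
\#\{j:|z_j-x|\le r\}\le1+C\sqrt{rmL}\quad\text{for all $x$ and $r$},\label{count}\\
|z_i-z_j|\ge\frac c{mL}\quad(i\ne j),\qquad\sum_{j\ne i}G(z_i,z_j)\le C\sqrt{mL}.\label{sep}
\end{gather}
\item Suppose that $|L\nabla Q(z_i)+f_i|\le C_1m$ for all $i$. Then \eqref{count} and \eqref{sep} hold, and
\[
|\nabla Q(z_i)|\le C\sqrt{m/L},\qquad|z_i-z_j|\ge c\,m^{-3/2}L^{-1/2}\quad(i\ne j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $n(x,r)$ be the left-hand side of \eqref{count}. By \eqref{X} and \eqref{sym}, $a_-^2n(n-1)/(6r)\le C_1mL$. This gives \eqref{count}. Taking $x=z_i$ and $r=|z_i-z_j|$ gives the separation. Moreover,
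\[
\sum_{j\ne i}G(z_i,z_j)\le Cm+C\int_0^1\big(n(z_i,r)-1\big)\frac{dr}r\le C\sqrt{mL}.
\]

(2) Here $|f_i|\le CL$, so (1) applies. Fix $l$, and choose a unit vector $e$ with $e\cdot\nabla Q(z_l)=|\nabla Q(z_l)|$. For $\delta>0$ let
\[
\chi(z)=\frac1{\delta+|z-z_l|},\qquad X=\chi e,\qquad S=\sum_ia_i\chi(z_i).
\]
Then $|N_X(z_i,z_j)|\le\chi(z_i)\chi(z_j)$ and $\chi(z_i)|\nabla Q(z_i)-\nabla Q(z_l)|\le C$. Multiply $L\nabla Q(z_i)+f_i$ by $a_iX(z_i)$ and sum over $i$. By \eqref{sym},
\[
L|\nabla Q(z_l)|\,S\le CmL+\tfrac12S^2+C_1mS .
\]
As $\delta$ runs over $(0,\infty)$, the sum $S$ takes every positive value. The choice $S=\sqrt{mL}$ gives the bound on $\nabla Q(z_l)$.

It follows that $|f_i|\le C\sqrt{mL}$ for all $i$. Now \eqref{sym} with $X=X_{z_i,r}$ and $r=|z_i-z_j|$ gives $a_-^2/(3r)\le Cm\sqrt{mL}$.
\end{proof}

\begin{lemma}\label{true}
Let $\tau$ and $\e$ be small, and let $m\le\tau L$. If $\xi\in\Lambda$ is a critical point of $\cK$, then $v$ solves \eqref{nf} and has the properties stated in Theorem \ref{thm2}.
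\end{lemma}

\begin{proof}
By \eqref{grad} every $\ell_i$ vanishes, so $h=v-LQ$ on each $D_i$. We must check that $v<LQ$ outside these discs. By \eqref{E2}, Lemma \ref{gas}(2) applies.

On $\partial D_i$ we have $h<0$. Let $2s_i\le t=|x-z_i|\le L^{-5}$. The vorticity in $D_i$ is supported in $B_{3s_i/2}(z_i)$, so its logarithmic potential has radial derivative at most $-c/t$ at $x$. The other terms of $v-LQ$ have gradient $O(L^4)$. Thus $v-LQ$ decreases along rays in this annulus, and remains negative.

If instead $|x-z_j|\ge L^{-5}$ for all $j$, then \eqref{count} gives
\[
v(x)\le Cm+C\int_{L^{-5}}^1\big(1+\sqrt{rmL}\big)\frac{dr}r\le C\big(\ln L+\sqrt\tau L\big)<LQ(x).
\]

So $v$ solves \eqref{nf}, and its vortex set is the union of the sets $z_i+s_i\{w_i>0\}$. Each set $\{w_i>0\}$ is star-shaped and lies between $B_{1/2}(0)$ and $B_{5/4}(0)$. This gives the number of components and property (1). Property (2) follows from Lemma \ref{gas}(2). By \eqref{E1} and \eqref{sep}, $a_i=Q(z_i)+O(\sqrt{m/L})$. Since $\kappa_{\e,i}=2\pi a_i\gamma(z_i)+O(\e)$ and $\gamma Q=q\sqrt{\det K}$, property (3) follows.
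\end{proof}

\section{Proof of Theorem \ref{thm2}}

By Lemma \ref{true} it suffices to find a critical point of $\cK$ in $\Lambda$. We begin with case (a).

\begin{lemma}\label{max}
Assume {\rm(a)}. If $\tau$ and $\e$ are small and $m\le\tau L$, then every maximum point of $\cK$ on $\overline\Lambda$ belongs to $\Lambda$.
\end{lemma}

\begin{proof}
Let $Q_*=\max_{\overline\cO}Q$. Fix $\eta>0$ with
\[
2\eta<\min\Big\{a_-^2,\ Q_*^2-\max_{\partial\cO}Q^2\Big\},
\]
and fix a disc $B'\subset\cO$ on which $Q^2\ge Q_*^2-\eta$.

Let $\xi$ be a maximum point. The discs $B_{L^{-3}}(z_j)$ cover less than half of $B'$, and $\int_{B'}G(z,z_j)\,dz\le C$. So some $z\in B'$ outside these discs satisfies $\sum_jG(z,z_j)\le Cm$. For a given $i$, compare $\xi$ with the configuration in which $(a_i,z_i)$ is replaced by $(Q(z),z)$. By \eqref{E0} and the positivity of $G$,
\[
Q(z_i)^2-(a_i-Q(z_i))^2\ge Q_*^2-\eta-Cm/L\ge Q_*^2-2\eta,
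\]
provided $\tau$ is small. Hence $z_i\in\cO$ and $|a_i-Q(z_i)|<a_-$. In particular $a_-<a_i<a_+$.

Now let $X=X_{x,r}$. Since $N_X\ge0$, the displacement $z_i\mapsto z_i+tX(z_i)$ with $t\ge0$ decreases no mutual distance. It is therefore admissible for small $t\ge0$, and so $\sum_i\nabla_{z_i}\cK\cdot X(z_i)\le0$. By \eqref{E2}, the hypothesis of Lemma \ref{gas}(1) holds. Thus $|z_i-z_j|\ge cL^{-2}>L^{-3}$ for $i\ne j$.
\end{proof}

For case (b), let $d=\deg(\nabla Q,\cO,0)$, and let $\mathcal C_m$ be the set of $m$-tuples of distinct points of $\cO$. For $\theta>0$ and $t\in[0,1]$ define $F^{\theta,t}:\mathcal C_m\to\R^{2m}$ by
\[
F_i^{\theta,t}=\nabla Q(z_i)+\theta\sum_{j<i}\frac{z_i-z_j}{|z_i-z_j|^2}+\theta t\sum_{j>i}\frac{z_i-z_j}{|z_i-z_j|^2}.
\]
The degree of a map on $\mathcal C_m$ is defined when its zero set is compact. It is invariant under homotopies whose zero set is compact. The following count resembles the one of Chen and Lin \cite{CL} for mean field equations.

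\begin{lemma}\label{degree}
Fix $m$, and suppose that $\nabla Q\ne0$ on $\partial\cO$. For all sufficiently small $\theta$,
\[
\deg(F^{\theta,1},\mathcal C_m,0)=d(d-1)\cdots(d-m+1).
\]
\end{lemma}

\begin{proof}
We first show that there is $\delta>0$ such that, for small $\theta$ and all $t$, every point of a zero of $F^{\theta,t}$ is at distance at least $\delta$ from $\partial\cO$. Otherwise there are zeros with $\theta\to0$ and $z_l\to z_*\in\partial\cO$. Pass to a subsequence along which each ratio $|z_j-z_l|/\theta$ is either bounded or tends to infinity. Let $I$ be the set of indices with bounded ratio, and let $i\in I$ maximize $z_i\cdot\nabla Q(z_*)$. In $F_i^{\theta,t}\cdot\nabla Q(z_*)$, the terms with $j\in I$ are nonnegative and those with $j\notin I$ are $o(1)$. Hence $0\ge|\nabla Q(z_*)|^2-o(1)$, which is false.

Next, for fixed $\theta$, the zeros stay away from collisions uniformly in $t$. Otherwise, rescale a sequence of zeros around a closest pair so that this pair has distance one. In the limit we obtain distinct points $y_i$, $i\in I$, with $|I|\ge2$, and a number $t\in[0,1]$ such that
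\[
\sum_{j\in I,\,j<i}\frac{y_i-y_j}{|y_i-y_j|^2}+t\sum_{j\in I,\,j>i}\frac{y_i-y_j}{|y_i-y_j|^2}=0,\qquad i\in I .
\]
Let $l=\min I$, and let $y_i$ be a point farthest from $y_l$. Take the scalar product of the $i$-th equation with $y_i-y_l$. Every term is nonnegative and the term $j=l$ equals $1$, a contradiction.

So $F^{\theta,1}$ and $F^{\theta,0}$ have the same degree. The latter map is triangular: its first $m-1$ components form the analogous map $F'$ of $Z'=(z_1,\dots,z_{m-1})$. Restrict $Z'$ to a relatively compact neighbourhood of the zeros of $F'$ in which all points are at distance at least $\delta/2$ from $\partial\cO$.

For such $Z'$ and small $\theta$, the map $z_m\mapsto F^{\theta,0}_m$ is close to $\nabla Q$ on $\partial\cO$. It has winding number $1$ on a small circle around each $z_j$, $j<m$. Its zeros stay away from $\partial\cO$ and from these points, uniformly in $Z'$. Its degree on $\cO\setminus\{z_1,\dots,z_{m-1}\}$ is therefore $d-(m-1)$. Subtract a small regular value from $F'$, and apply the product formula near each of the resulting finitely many zeros. We get $\deg F^{\theta,0}=(d-m+1)\deg F'$, and the lemma follows by induction.
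\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Case (a) follows from Lemmas \ref{max} and \ref{true}. Assume (b). Let $a_0=\inf Q$, and define on $\overline\Lambda$
\[
\Theta^1=\big(\partial_{a_i}\cK,\ a_i^{-1}\nabla_{z_i}\cK\big)_i,\qquad\Theta^0=\big(L(a_0-a_i),\ L\nabla Q(z_i)+f_i\big)_i .
\]
By \eqref{E2}, Lemma \ref{gas}(2) applies at every zero of $t\Theta^1+(1-t)\Theta^0$, $t\in[0,1]$. Together with \eqref{E1} it gives
\[
|z_i-z_j|\ge cL^{-2},\qquad|\nabla Q(z_i)|\le C\sqrt\tau,\qquad|a_i-tQ(z_i)-(1-t)a_0|\le C\sqrt\tau .
\]
For small $\tau$ and $\e$, such a zero is not on $\partial\Lambda$. By homotopy invariance and the product formula,
\[
\deg(\Theta^1,\Lambda,0)=\deg(\Theta^0,\Lambda,0)=\pm\deg\big(F^{a_0/L,1},\ \mathcal C_m\cap\{|z_i-z_j|>L^{-3}\},\ 0\big).
\]
For $0<\theta\le a_0/L$, apply Lemma \ref{gas}(2) to the zeros of $F^{\theta,1}$, with $a_i=a_0$ and with $a_0/\theta$ in place of $L$. The value $\theta=a_0/L$ shows that the last degree can be taken on all of $\mathcal C_m$. For $\theta$ in a compact subinterval of $(0,a_0/L]$, the lemma shows that the zeros remain in a compact subset of $\mathcal C_m$. We may therefore decrease $\theta$ until Lemma \ref{degree} applies. Since $d<0$,
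\[
\deg(\Theta^1,\Lambda,0)=\pm\,d(d-1)\cdots(d-m+1)\ne0 .
\]
Thus $\cK$ has a critical point in $\Lambda$, and Lemma \ref{true} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

In this section $v$ is any solution of \eqref{nf} with $\varnothing\ne A_\e\subseteq B_\varrho(x_0)$ and $\varrho=\varrho_\e\to0$. Put $Q_0=Q(x_0)$ and
\[
h=v-LQ,\qquad M=\max h,\qquad\kappa=\int\omega,\qquad\Phi=\frac{h\omega}{p+1},\qquad n(x,r)=\int_{B_r(x)}\omega .
\]
By Lemma \ref{green}, for $x\in A_\e$,
\begin{equation}\label{rep}
2\pi v(x)=\int_0^1n(x,r)\frac{dr}r+O(\kappa).
\end{equation}
The same lemma gives $\nabla v=\nabla\Gamma*\omega+O(\kappa)$ in $\tO$. We also have $\omega\nabla h=b\nabla(\Phi/b)$ a.e. Multiplying this identity by a smooth vector field $X$ and integrating, we obtain the Pohozaev identity
\begin{equation}\label{poh}
\begin{split}
\frac1{4\pi}\iint N_X(y,y')\,\omega(y)\omega(y')&+L\int\omega\,X\cdot\nabla Q\\
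&=\int\Phi\dv X+O\Big(\sup_{A_\e}|X|\Big(\kappa^2+\int\Phi\Big)\Big).
\end{split}
\end{equation}

\begin{lemma}\label{small}
We have $\kappa=o(L)$, $\int\Phi=o(L\kappa)$ and $\nabla Q(x_0)=0$.
\end{lemma}

\begin{proof}
The choice $X=x-x_0$ in \eqref{poh} gives $\int\Phi\le C(\kappa^2+\varrho L\kappa)$. Hence
\[
\frac{\kappa^2}{2\pi}\Big(\ln\frac1{2\varrho}-C\Big)\le\int\omega v=L\int\omega Q+(p+1)\int\Phi\le C(L\kappa+\kappa^2).
\]
This proves the first two assertions. Constant fields in \eqref{poh} then give $L\int\omega\nabla Q=o(L\kappa)$, which proves the third.
\end{proof}

\begin{lemma}\label{apriori}
For small $\e$ we have $c\le M\le C$, $\kappa\ge c$, $|\nabla h|\le C/\e$, and
\begin{equation}\label{morrey}
n(x,r)\le C\big(1+\sqrt{rL\kappa}\big)\quad\text{for all }x\in\R^2\text{ and }r>0 .
\end{equation}
\end{lemma}

\begin{proof}
Take $X=X_{x,r}$ in \eqref{poh}. By \eqref{X}, Lemma \ref{small} and the bound $\Phi\le M\omega$,
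\[
\frac{n(x,r)^2}r\le CL\kappa+CM\int_r^\infty n(x,t)\frac{dt}{t^2}.
\]
Let $S=\sup_{r>0}n(x,r)/(M+\sqrt{rL\kappa})$, which is finite. The integral above is at most $S(M+2\sqrt{rL\kappa})/r$. It follows that $S^2\le C(1+S)$, and so
\begin{equation}\label{morreyM}
n(x,r)\le C\big(M+\sqrt{rL\kappa}\big).
\end{equation}

Let $s=\e M^{(1-p)/2}$. Then $\omega\le CM/s^2$, and hence $n(x,r)\le CMr^2/s^2$. Let $x_*$ be a maximum point of $h$. By \eqref{rep} and \eqref{morreyM},
\[
cL\le v(x_*)\le CM(1+|\ln s|)+o(L)\le CM(L+|\ln M|)+o(L).
\]
Thus $M\ge c$. Using instead $n\le\min\{\kappa,CMr^2/s^2\}$ in \eqref{rep}, we get $M\le v(x_*)\le CL(L+|\ln M|)$. So $M\le CL^2$ and $s=\e^{1+o(1)}$.

Consequently, for every $x\in\tO$,
\[
|\nabla h(x)|\le C\int_0^\infty n(x,r)\frac{dr}{r^2}+CL\le C\Big(\frac Ms+\sqrt{\frac{L\kappa}s}+L\Big)\le\frac{CM}s .
\]
Therefore $h\ge M/2$ on a disc $B_{cs}(x_*)$, and $n(x_*,s)\ge cM$. In particular $\kappa\ge c$. Now \eqref{rep} gives $M+CL\ge v(x_*)\ge cML-C\kappa$. Hence $M\le C$, and the remaining assertions follow.
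\end{proof}

We call a sequence of discs $D=B_{2s\e}(z_\e)$ a \emph{bubble of amplitude} $a>0$ if $s^2b(x_0)a^{p-1}=c_p$ and
\[
h(z_\e+s\e y)\to aU(y)\quad\text{in }C^1_{loc}(\R^2).
\]
By \eqref{U}, a bubble satisfies
\begin{equation}\label{bubble}
\int_D\omega\to2\pi a,\qquad\int_D\Phi\to\frac\pi2a^2 .
\end{equation}
Moreover $A_\e\cap D$ is connected and lies between $B_{s\e/2}(z_\e)$ and $B_{3s\e/2}(z_\e)$. For each fixed $R$ and small $\e$, there is no other point of $A_\e$ in $B_{R\e}(z_\e)$.

If $h(x_\e)\ge\eta$ for a fixed $\eta>0$, then along a subsequence $x_\e$ lies in a bubble of amplitude at least $\eta/U(0)$. Indeed, by Lemma \ref{apriori} and elliptic estimates, $h(x_\e+\e y)$ converges along a subsequence in $C^1_{loc}$. The limit $w$ is bounded above, solves $-\Delta w=b(x_0)w_+^p$, and has finite mass by \eqref{morrey}. When $p=0$, we pass to the limit in the equation using that $\Delta w=0$ a.e.\ on $\{w=0\}$. Lemma \ref{liouville} now applies.

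\begin{lemma}\label{simple}
Let $x=x_\e\in A_\e$, and let $r=r_\e\ge L^{-3}$ satisfy $rL\kappa\to0$. Along a subsequence there is a bubble $D$ of amplitude $Q_0$ such that $A_\e\cap B_{r/4}(x)\subseteq D$.
\end{lemma}

\begin{proof}
In the integral in \eqref{rep}, the range $(0,\e)$ contributes $O(1)$. By \eqref{morrey}, the range $(r,1)$ contributes $O(\ln L+\sqrt{L\kappa})=o(L)$. Since $v(x)=LQ_0+o(L)$,
\begin{equation}\label{mean}
\frac1L\int_\e^rn(x,t)\frac{dt}t\to2\pi Q_0 .
\end{equation}
In particular $n:=n(x,r)\ge2\pi Q_0-o(1)$.

\emph{Step 1. One bubble carries almost all the vorticity in $B_r(x)$.} Fix $\eta\in(0,1)$. As long as $\{h\ge\eta\}\cap B_{r/\eta}(x)$ is not covered by the bubbles already chosen, pass to a subsequence and add a bubble containing an uncovered point. The new bubble is disjoint from the previous ones and has mass at least $c\eta$. By \eqref{morrey}, the process stops after finitely many bubbles $D^1,\dots,D^J$.

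Take $X=X_{x,r}$ in \eqref{poh} and multiply by $r$. Since $rL\kappa\to0$,
\begin{equation}\label{pohr}
\frac r{4\pi}\iint N_X\,\omega\,\omega=r\int\Phi\dv X+o(1).
\end{equation}
On $D^j$ the matrix $rDX$ is constant up to $O(\e/r)$, and the rescaled vorticity has a radial limit. Let $a_j$ be the amplitude of $D^j$. By \eqref{bubble}, the contribution of $D^j\times D^j$ to the left-hand side and that of $D^j$ to the right-hand side are both $\frac\pi2a_j^2\,r\dv X+o(1)$, with $\dv X$ evaluated at the centre of $D^j$. These contributions cancel.

By \eqref{X} and \eqref{morrey}, the rest of the right-hand side of \eqref{pohr} is at most
\[
2\eta\,n(x,r/\eta)+Cr\int_{r/\eta}^\infty n(x,t)\frac{dt}{t^2}\le C\eta+o(1),
\]
with $C$ independent of $\eta$. Put $n_j=\int_{D^j\cap B_r(x)}\omega$. The lower bounds for $N_X$ in \eqref{X} now give
\[
n\big(n-\max_jn_j\big)\le n^2-\sum_jn_j^2\le C\eta+o(1).
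\]
For small $\eta$, therefore, one bubble $D$ carries more than $\frac23n$. Repeat the argument for a sequence $\eta\to0$, starting the selection each time with $D$. The maximum is always attained by $D$. Along a diagonal subsequence,
\begin{equation}\label{rest}
\int_{B_r(x)\setminus D}\omega\to0 .
\end{equation}

\emph{Step 2. There is no other vorticity in $B_{r/4}(x)$.} Let $z$ and $a$ be the centre and the amplitude of $D$. Suppose that $x'\in A_\e\cap B_{r/4}(x)$ and that $t=|x'-z|$ satisfies $t/\e\to\infty$. Note that $t\le2r=o(1/L)$. By Lemma \ref{green},
\[
2\pi\big(h(x')-h(z)\big)=\int\ln\frac{|y-z|}{|y-x'|}\,\omega(y)\,dy+o(1).
\]
The disc $D$ contributes at most $-(2\pi a-o(1))\ln(t/\e)$. Elsewhere we use
\[
\ln\frac{|y-z|}{|y-x'|}\le\ln\Big(1+\frac t{|y-x'|}\Big)\le\ln\Big(1+\frac t\e\Big)+\ln_+\frac\e{|y-x'|}.
\]
By \eqref{rest} and the bound $\omega\le C\e^{-2}$, the set $B_r(x)\setminus D$ contributes at most $o(1)\ln(t/\e)+C$. By the first inequality above and \eqref{morrey}, the remaining region contributes at most $Cr\int_r^\infty n(x,t')\,t'^{-2}dt'\le C$. Thus $h(x')\to-\infty$, which contradicts $x'\in A_\e$.

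Hence $A_\e\cap B_{r/4}(x)$ lies within distance $O(\e)$ of $z$, and so it is contained in $D$. In particular $x\in D$. By \eqref{rest}, $n(x,t)=2\pi a+o(1)$ for $C\e\le t\le r$. Now \eqref{mean} gives $a=Q_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Lemma \ref{small} gives $\nabla W(x_0)=0$. Lemma \ref{simple} applies to every subsequence and every choice of $x_\e$, for instance with $r=L^{-3}$. So, uniformly, every component of $A_\e$ is the vortex set of a bubble of amplitude $Q_0$. There is thus a finite number $m=m_\e$ of components, and
\begin{equation}\label{quant}
\kappa=(2\pi Q_0+o(1))\,m,\qquad\int\Phi=\Big(\frac\pi2Q_0^2+o(1)\Big)m .
\end{equation}
If two components were at distance $\delta=o(1/(L\kappa))$ along a subsequence, we would contradict Lemma \ref{simple} with $r=\max\{L^{-3},8\delta\}$. This proves (1).

Let $X$ be smooth with $X(x_0)=0$ and $DX(x_0)=Id$. On $A_\e$ we have $X=o(1)$, $N_X=1+o(1)$ and $\dv X=2+o(1)$. By \eqref{poh} and \eqref{quant},
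\begin{equation}\label{virial}
-L\int\omega\,X\cdot\nabla Q=\pi Q_0^2\,m(m-1)+o(m^2).
\end{equation}
If $m\ge2$, the right-hand side is at least $cm^2$. For $X=x-x_0$ the left-hand side is at most $CL\varrho^2m$, because $\nabla Q(x_0)=0$. This proves (2). Under the hypothesis of (3) the left-hand side is nonpositive, and so $m=1$.
\end{proof}

\begin{remark}\label{zero}
Let $K=Id$, and let $q=1+x_1^3+x_2^2$ near $x_0=0$. This critical point has index $0$, and we can take $\Psi$ to be the identity, so that $Q=q$. The choice $X=(1,0)$ in \eqref{poh} gives $L\int\omega x_1^2=O(m^2)$. Hence
\[
-L\int\omega\,x\cdot\nabla Q\le3\varrho L\int\omega x_1^2=o(m^2).
\]
By \eqref{virial}, no cluster with $m\ge2$ collapses to this point.
\end{remark}

\section{Proofs of Theorems \ref{thm1} and \ref{thm4}}

\begin{proof}[Proof of Theorem \ref{thm1}]
The necessity is contained in Theorem \ref{thm3}(2). Conversely, let $m_\e=o(L)$. For large $j$, the ball $\cO_j=B_{1/j}(x_0)$ satisfies (a) or (b). Choose $\e_j$ decreasing to $0$ so that, for $\e\le\e_j$, Theorem \ref{thm2} applies to $\cO_j$ with $m=m_\e$ and gives a vortex set contained in $B_{2/j}(x_0)$. For $\e_{j+1}<\e\le\e_j$ take this solution.
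\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A non-degenerate saddle point has index $-1$. Near a non-degenerate minimum point we have $(x-x_0)\cdot\nabla W\ge0$. The corollary now follows from Theorems \ref{thm1} and \ref{thm3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $(r,\theta)$ be polar coordinates. For the data \eqref{data} we have $\beta>0$ and
\[
W=\frac{kq^2}{\sqrt{k^2+r^2}},\qquad\partial_r\ln W=\frac{r\big(\frac32\alpha r^2+2\alpha k^2-\beta\big)}{q\,(k^2+r^2)} .
\]
If $2\alpha k^2<\beta$, the origin is a non-degenerate maximum point of $W$. Theorem \ref{thm1} then gives the sufficiency in (1). Theorem \ref{thm2}, applied to a small ball on which $|\nabla W(x)|\ge c|x|$, gives (2).

Conversely, suppose that $m_\e\ge2$ components collapse to $x_0$. By Theorem \ref{thm3}, $m_\e=o(L)$ and $\nabla W(x_0)=0$. Suppose that $x_0\ne0$, with polar coordinates $(r_0,\theta_0)$. The formula for $\partial_r\ln W$ forces $\alpha>0$, and hence $(r-r_0)\partial_rW\ge0$. The field
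\[
X=(r-r_0)\partial_r+(\theta-\theta_0)\partial_\theta
\]
then satisfies the hypothesis of Theorem \ref{thm3}(3), which contradicts $m_\e\ge2$. So $x_0=0$. If $2\alpha k^2\ge\beta$, then $\partial_rW\ge0$, and the field $X=x$ gives the same contradiction. Therefore $2\alpha k^2<\beta$.
\end{proof}

\end{document}
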